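\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmtf}{{r^{-}_{\mathrm{tf}}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\kod}{kod}
\allowdisplaybreaks

\begin{document}

\title[Finite volume and semi-negative curvature]{Reduction of K\"ahler manifolds of finite volume with semi-negative holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reduction theorem of Heier, Lu, Wong and Zheng, in the sharp form recently proved for compact K\"ahler manifolds, to complete K\"ahler manifolds of finite volume. If the holomorphic sectional curvature is semi-negative and the scalar curvature is bounded below, then the universal cover is the product of a flat factor, whose leaves close up, and a manifold which admits a complete K\"ahler--Einstein metric and whose dimension is the truly flat rank. For a quasi-projective manifold this rank is the logarithmic Kodaira dimension, and a finite cover is the product of an abelian variety and a variety of log general type. We also construct complete K\"ahler manifolds of finite volume and negative holomorphic sectional curvature with no K\"ahler--Einstein metric of negative Ricci curvature, so the lower bound cannot be omitted.
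\end{abstract}

\maketitle

\section{Introduction}

In \cite{HLWZ}, Heier, Lu, Wong and Zheng attached a rank $\rmtf$ to a K\"ahler metric of semi-negative holomorphic sectional curvature $H$. For a projective manifold, they showed that this rank lies between the numerical Kodaira dimension and the nef dimension, and that a finite cover splits off an abelian variety whose codimension is the nef dimension. They conjectured that $\rmtf$ equals the Kodaira dimension on every compact K\"ahler manifold with $H\le 0$. This has now been proved by Qing, Wang, Wang and Zhou \cite{QWWZ} and by Y.~Zhang \cite{Zhang}: a finite cover of such a manifold is a flat torus bundle over a manifold of dimension $\rmtf$ with ample canonical line bundle.

The purpose of this note is to replace compactness by finiteness of the volume. No compactification is assumed, and the topology may be infinite. All manifolds are connected. We first recall the rank, and define the numerical Kodaira dimension in a way that makes sense on an open manifold.

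\begin{definition}
Let $(M,\omega)$ be a K\"ahler manifold of dimension $n$ with $H\le 0$. A vector $v\in T_pM$ is {\em truly flat} if $R_{v\bar xy\bar z}=0$ for all $x,y,z\in T_pM$. The rank $\rmtf$ is the largest codimension of the space of truly flat vectors as $p$ varies.

We say that $(M,\omega)$ satisfies $(\ast)$ if
\begin{quote}
$\omega$ is complete and of finite volume, $H\le 0$, and the scalar curvature is bounded below.
\end{quote}
The whole curvature tensor is then bounded (see Section 2), and we put
$$\nu(M,\omega)=\max\Big\{j\ \Big|\ \int_M\Ric(\omega)^j\wedge\omega^{n-j}\neq0\Big\}.$$
\end{definition}

On a compact manifold, $(\ast)$ just says that $H\le 0$, and $\nu(M,\omega)$ is the numerical Kodaira dimension. Our first theorem identifies the rank and produces the flat factor.

\begin{theorem}\label{split}
Let $(M,\omega)$ satisfy $(\ast)$ and put $r=\rmtf$. Then $\nu(M,\omega)=r$, and the universal cover of $M$ is holomorphically isometric to a product $\CC^{n-r}\times N$. The deck transformations preserve this decomposition.
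\end{theorem}

The next theorem takes the place of the ampleness of the canonical line bundle of the base.

\begin{theorem}\label{KE}
In Theorem \ref{split}, the factor $N$ carries a complete K\"ahler metric $\eta$ with $\Ric(\eta)=-\eta$ which is invariant under the deck transformations.
\end{theorem}

\begin{corollary}\label{top}
Let $(M,\omega)$ satisfy $(\ast)$. If at one point there is no non-zero truly flat vector, for instance if $H<0$ at one point, then $M$ admits a complete K\"ahler--Einstein metric of negative Ricci curvature.
\end{corollary}

Although $M$ may be open, the flat leaves are always compact.

\begin{theorem}\label{leaves}
In Theorem \ref{split}, the deck transformations act on $N$ through a discrete group of isometries, and each $\CC^{n-r}\times\{p\}$ has compact image in $M$. If $\pi_1(M)$ is finitely generated, then a finite unramified cover of $M$ is a holomorphic and metric principal bundle with fiber a flat complex torus, over a manifold covered by $N$.
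\end{theorem}

In the algebraic case we obtain the logarithmic form of the splitting theorem \cite[Theorem 1.6]{HLWZ} and of \cite[Conjecture 1.11]{HLWZ}. We write $\overline{\kod}$ for the logarithmic Kodaira dimension. Nothing is assumed about the asymptotics of $\omega$ along the boundary.

\begin{theorem}\label{qproj}
Let $M$ be a quasi-projective manifold with a K\"ahler metric satisfying $(\ast)$. Then a finite unramified cover of $M$ is isomorphic to $T\times B$, where $T$ is an abelian variety and $B$ is a quasi-projective manifold of log general type and of dimension $\rmtf$, which admits a complete K\"ahler--Einstein metric of negative Ricci curvature. In particular,
$$\overline{\kod}(M)=\nu(M,\omega)=\rmtf.$$
\end{theorem}

For compact $M$, these statements give back the structure theorem of \cite{QWWZ} and \cite{Zhang}. It is easy to see that some restriction on the volume is needed.

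\begin{example}\label{plane}
The metric $(1+|z|^2)\sqrt{-1}\,dz\wedge d\bar z$ on $\CC$ is complete, with bounded negative curvature and quadratic volume growth. Here $\rmtf=1$, while $\overline{\kod}(\CC)=-\infty$ and $\CC$ has no hyperbolic metric.
\end{example}

It is more natural to hope that the bound on the scalar curvature is superfluous. Our last theorem shows that Theorem \ref{KE} and Corollary \ref{top} are false without it.

\begin{theorem}\label{counter}
For each $n\ge2$ there is a quasi-projective manifold of dimension $n$ with a complete K\"ahler metric of finite volume and $H<0$ everywhere, whose universal cover admits no K\"ahler--Einstein metric of negative Ricci curvature, complete or not.
\end{theorem}

Let us comment on earlier work and on what we borrow from it. For compact manifolds with negative or quasi-negative $H$, the canonical line bundle is ample by \cite{WY16}, \cite{TY} and \cite{DT}. On open manifolds, Wu and Yau \cite[Theorem 3]{WY20} constructed a complete K\"ahler--Einstein metric when $H$ lies between two negative constants, and Guenancia \cite{Gue} showed that a quasi-projective manifold with $H$ bounded above by a negative constant is of log general type. Corollary \ref{top} says that in finite volume the upper bound of Wu and Yau can be replaced by $H\le0$ and a condition at one point.

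The proof of Theorem \ref{split} follows the compact case closely. It uses the continuity path of \cite{WY16}, the integral identity \eqref{main} of \cite{QWWZ} and \cite{Zhang}, the truncation of \cite[Theorem 3.1]{QWWZ}, and the differentiation along the path in \cite[Lemma 2.7]{Zhang}. The last of these is used here to keep volume from escaping to infinity. The remaining steps in those papers rely on compactness, and we need other arguments. Theorem \ref{KE} comes from playing a Bishop--Gromov estimate against a local bound for distances. (Bounding K\"ahler distances through potentials is an idea found in \cite{Li} and \cite{GGZ}.) Theorem \ref{leaves} adapts the approach of Wu and Zheng \cite[Theorem E]{WZ}, which goes back to Eberlein, by means of an integral form of the Bochner argument. In Theorem \ref{counter} we gain negativity from multiplication by a large integer on an abelian variety, a device used in \cite{Deb} for cotangent bundles.

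Example \ref{plane} and Theorem \ref{counter} leave room for the following statement, which we are not able to prove.

\begin{conjecture}
The splitting $\CC^{n-r}\times N$ with $r=\rmtf$ holds for every complete K\"ahler manifold with $H\le0$ whose balls of radius $R$ have volume $o(R^2)$. If the scalar curvature is also bounded below, then $N$ admits a complete K\"ahler--Einstein metric of negative Ricci curvature.
\end{conjecture}

\section{Proofs of the theorems}

We write $dd^c=\sqrt{-1}\partial\bar\partial$, $\Delta_{\omega'}=\tr_{\omega'}dd^c$ and $\rho=\Ric(\omega)$. Until the proof of Theorem \ref{counter}, $(M,\omega)$ satisfies $(\ast)$.

Let $A$ be a semi-positive Hermitian endomorphism of $T_pM$ with eigenvalues $a_i$. In a unitary eigenbasis, put $W(A)=-\sum a_ia_jR_{i\bar ij\bar j}$. By Berger's averaging formula, $W(A)$ is a fixed positive multiple of the mean of $-R_{w\bar ww\bar w}$, where $w=A^{1/2}v$ and $v$ runs over the unit sphere. Thus $W(A)\ge0$, with equality exactly when $H$ vanishes on the image of $A$. Since $H$ determines $R$, the mean of $|H|$ is a norm on K\"ahler curvature tensors. Taking $A=\mathrm{Id}$, we see that $R$ is bounded.

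Suppose that $\omega'$ is a K\"ahler metric with $\Ric(\omega')=-\omega'+\beta$. Let $\lambda_i$ be its eigenvalues with respect to $\omega$, let $\Psi$ be the difference of the two connections, and let $s=\tr_{\omega'}\omega$. In an $\omega$-unitary eigenbasis the Chern--Lu formula reads
\begin{equation}\label{CL}
\Delta_{\omega'}s=\sum_{i,j,l}\frac{|\Psi^l_{ij}|^2}{\lambda_i\lambda_j}+W\big(\mathrm{diag}(\lambda_i^{-1})\big)+\sum_i\frac{\beta_{i\bar i}}{\lambda_i^2}-s.
\end{equation}

Fix compactly supported Lipschitz functions $0\le\chi_j\uparrow1$ with $|d\chi_j|\le1/j$. If $\omega'$ is uniformly equivalent to $\omega$, and $f$ is a bounded smooth function with $\Delta_{\omega'}f$ bounded below, then
\begin{equation}\label{stokes}
\int_M\Delta_{\omega'}f\;\omega'^n=0.
\end{equation}
Indeed, testing against $\chi_j^2(f-\inf f)$ gives $df\in L^2$. As the volume is finite, $\int\chi_j\Delta_{\omega'}f\,\omega'^n\to0$, and monotone convergence applies.

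\begin{lemma}\label{path}
For each $t>0$ there is a smooth function $u_t$, with $u_t$ and $du_t$ bounded, such that $\omega_t=t\omega-\rho+dd^cu_t$ is uniformly equivalent to $\omega$ and
$$\omega_t^n=e^{u_t}\omega^n,\qquad \sigma_t:=t\tr_{\omega_t}\omega\le n.$$
It depends smoothly on $t$, and $\tau_t=t\,\partial_tu_t$ is a bounded solution of $\tau_t-\Delta_{\omega_t}\tau_t=\sigma_t$.
\end{lemma}

\begin{proof}
This is a variant of the argument in \cite{WY20}. By Shi \cite{Shi}, the K\"ahler--Ricci flow from $\omega$ exists for a short time, with $|\nabla^mR|\le C_ms^{-m/2}$ at time $s$. Let $\hat\omega$ be its value at a small positive time. It is uniformly equivalent to $\omega$, and the two connections differ by a bounded tensor because $s^{-1/2}$ is integrable. By \cite[Theorem 9]{WY20}, $\hat\omega$ has quasi-bounded geometry: each point is the center of a locally biholomorphic image of a fixed ball, on which $\hat\omega$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives. We define $C^{2,\alpha}(M)$ with these charts. In them, $\omega$ is uniformly Lipschitz.

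For $\beta=a\hat\omega+b\omega$ with $(a,b)\in[0,\infty)^2\setminus\{0\}$, we seek $\varphi\in C^{2,\alpha}(M)$ such that
$$\omega'=\beta-\Ric(\hat\omega)+dd^c\varphi>0,\qquad\omega'^n=e^\varphi\hat\omega^n.$$
A solution is smooth, $\omega'$ is uniformly equivalent to $\omega$, and $\Ric(\omega')=-\omega'+\beta$. By the Omori--Yau maximum principle it is unique, and the same holds on the universal cover. For $b=0$ and large $a$ it exists by Cheng and Yau \cite{CY}. The operator $\Delta_{\omega'}-1:C^{2,\alpha}\to C^{0,\alpha}$ is invertible, so solvability is an open condition and the solution depends smoothly on $(a,b)$.

For closedness, let $(a,b)$ vary in a compact set, so that $\beta\ge c\omega$ with $c>0$. The maximum principle bounds $\varphi$ above. By \eqref{CL}, $\Delta_{\omega'}s\ge cs^2/n-s$, so the maximum principle for $\omega'$ gives $s\le n/c$. Together with the equation, this bounds $\varphi$ and $\omega'$ on both sides, and hence bounds $\varphi$ in $C^{1,\alpha}$. On a slightly smaller chart, $\beta-\Ric(\hat\omega)=dd^cf$ with $f$ bounded in $C^{2,\alpha}$, and $\det(\varphi+f)_{i\bar j}$ is bounded in $C^{1,\alpha}$. The Evans--Krylov estimate for a H\"older right-hand side \cite{TWWY} and the Schauder estimates now bound $\varphi$ in $C^{2,\alpha}$. So there is a solution for all $(a,b)$.

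Take $(a,b)=(0,t)$, $c=t$ and $u_t=\varphi+\log(\hat\omega^n/\omega^n)$. The last assertion follows by differentiating the equation.
\end{proof}

From now on $0<t\le1$. The constants $C$, and $C_K$ for a compact set $K$, do not depend on $t$.

\medskip
\noindent{\bf Proof of Theorem \ref{split}.} Put $k=n-\nu(M,\omega)$ and $P(t)=\int_M(t\omega-\rho)^n$. The form $(\omega_t^j-(t\omega-\rho)^j)\wedge\omega^{n-j}$ is bounded and has a bounded primitive, so its integral is zero. In particular $P(t)=\int\omega_t^n>0$, and $P(t)=p_0t^k+O(t^{k+1})$ with $p_0>0$.

Let $\lambda_i$ and $\Psi$ refer to $\omega'=\omega_t$. Put $A_t=\mathrm{diag}(t/\lambda_i)$, which has trace $\sigma_t$, and $Q_t=t\sum|\Psi_{ij}^l|^2/(\lambda_i\lambda_j)$. Then
$$tP'=\int\sigma_t\,\omega_t^n,\qquad t^2P''=\int(\sigma_t^2-\tr A_t^2)\,\omega_t^n,$$
while \eqref{CL} and \eqref{stokes} give
\begin{equation}\label{intCL}
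\int\big(Q_t+t^{-1}W(A_t)+\tr A_t^2\big)\,\omega_t^n=\int\sigma_t\,\omega_t^n.
\end{equation}
Write $v_t=u_t-k\log t$. Combining these identities, we get
\begin{equation}\label{main}
\int\big(Q_t+t^{-1}W(A_t)+(\sigma_t-k)^2\big)e^{v_t}\omega^n=t^{-k}(t\partial_t-k)^2P\le Ct.
\end{equation}

The measures $e^{v_t}\omega^n$ have total mass tending to $p_0$. We must show that this mass does not go off to infinity. The function $y=\tau_t-k=t\partial_tv_t$ satisfies
$$\Delta_{\omega_t}y^2\ge2y\big(y-(\sigma_t-k)\big)\ge y^2-(\sigma_t-k)^2.$$
So $\int y^2e^{v_t}\omega^n\le Ct$ by \eqref{stokes} and \eqref{main}, and Cauchy--Schwarz gives $\int|\partial_te^{v_t}|\,\omega^n\le Ct^{-1/2}$. Hence $e^{v_t}$ converges in $L^1(M)$ as $t\to0$, to a function of integral $p_0$.

We have $dd^cv_t=\omega_t+\rho-t\omega\ge-C\omega$. The $v_t$ are locally uniformly bounded above by the sub-mean value inequality, and we have just seen that no sequence of them tends to $-\infty$ locally uniformly. By the compactness theorem for plurisubharmonic functions, they are relatively compact in $L^1_{\rm loc}$, and therefore
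\begin{equation}\label{local}
\int_K\big(|v_t|+|dv_t|+\tr_\omega\omega_t\big)\,\omega^n\le C_K.
\end{equation}

For the connection of $\omega$ we have
$$|\nabla^{1,0}A_t|^2=\sum_{i,j,l}(t/\lambda_j)^2|\Psi^l_{ij}|^2\le n\,Q_t\tr_\omega\omega_t.$$
For $t<1$ put $m=\frac14\log(1/t)$ and $q_t=\min\{1,(1+v_t/m)_+\}$. Where $q_t>0$ we have $e^{-v_t}\le t^{-1/4}$. So \eqref{main} and \eqref{local} yield
$$\int_Kq_t|\nabla A_t|\,\omega^n\le C_Kt^{3/8},\qquad\int_K(|1-q_t|+|dq_t|)\,\omega^n\le C_K/m.$$
As $A_t$ is uniformly bounded, $\nabla(q_tA_t)\to0$ and $(1-q_t)A_t\to0$ in $L^1_{\rm loc}$. By Rellich's theorem, along some sequence $t\to0$, the $A_t$ converge almost everywhere to a parallel semi-positive Hermitian endomorphism $A$. We may assume that also $v_t\to v>-\infty$ almost everywhere. Then $\int e^v\omega^n=p_0$.

Fatou's lemma in \eqref{main} gives $W(A)=0$ and $\tr A=k$. In \eqref{intCL} it gives $p_0\tr A^2\le\lim t^{1-k}P'=kp_0$. So the image $F$ of $A$ is a parallel subbundle of rank $k'\ge k$ on which $H$ vanishes. By de Rham's theorem the universal cover is $\CC^{k'}\times N$, and the deck transformations preserve the decomposition because $F$ is defined on $M$. The vectors of $F$ are truly flat, so
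$$r\le n-k'\le n-k=\nu(M,\omega).$$
On the other hand, as in \cite[Theorem 1.7]{HLWZ}, truly flat vectors lie in the kernel of $\rho$. Hence $\rho^{r+1}=0$ and $\nu(M,\omega)\le r$. So equality holds throughout. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{KE}.} We may assume $r\ge1$. Write $\omega=\omega_F+\omega_N$ according to the splitting. By uniqueness, the lift of $u_t$ is invariant under the translations of $\CC^k$. Thus $\omega_t=t\omega_F+\eta_t$, where $\eta_t$ is an invariant K\"ahler metric on $N$ with $\Ric(\eta_t)=-\eta_t+t\omega_N$. The form $\theta_t=\omega_F+\eta_t$ is a complete K\"ahler metric on $M$, and
$$\theta_t^n=e^{v_t}\omega^n,\qquad\Ric(\theta_t)\ge-\theta_t.$$
Put $s_t=\tr_{\eta_t}\omega_N$, so that $\sigma_t=k+ts_t$. The maximum principle gives $\tau_t\ge k$, hence $v_t\le v_1\le C$. Moreover,
\begin{equation}\label{st}
\Delta_{\theta_t}s_t\ge-s_t,\qquad\int_Ms_t\,\theta_t^n=t^{-k-1}(tP'-kP)\le C,
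\end{equation}
where the first inequality is \eqref{CL} on $N$.

{\em Step 1. Bounds in terms of the distance.} Let $d_t$ be the distance of $\theta_t$, and let $U$ be a ball, relatively compact in a coordinate chart. Joining pairs of points by straight segments, we get from \eqref{local}
$$\int_{U\times U}d_t(x,x')\le C\int_U(\tr_\omega\theta_t)^{1/2}\le C.$$
Choose $x_t\in U$ so that $\delta_t=d_t(x_t,\cdot)$ satisfies $\int_U\delta_t\,\omega^n\le C$. Since $|d\delta_t|_\omega^2\le C\tr_\omega\theta_t$, the Poincar\'e inequality and \eqref{local} give
\begin{equation}\label{meandist}
\int_K\delta_t\,\omega^n\le C_K.
\end{equation}
For a large constant $D$, we have $\delta_t<D$ and $v_t>-D$ on at least half of $U$. So the $\theta_t$-ball of radius $D$ about $x_t$ has $\theta_t$-volume at least $1/C$. By the Bishop--Gromov inequality, the unit $\theta_t$-ball about any $x\in M$ has volume at least $e^{-C(1+\delta_t(x))}$.

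The mean value inequality of Li and Schoen \cite{LS} bounds a non-negative subharmonic function by a multiple of its mean over a unit ball, with a constant depending only on the dimension and a lower Ricci bound. By \eqref{st}, it applies to $e^{Cx'}s_t(x)$ on $M\times\mathbb R$, and gives $s_t\le e^{C(1+\delta_t)}$. Together with $v_t\le C$, this means that on all of $M$
\begin{equation}\label{twosided}
e^{-C(1+\delta_t)}\omega\le\theta_t\le e^{C(1+\delta_t)}\omega.
\end{equation}

{\em Step 2. The functions $\delta_t$ are locally uniformly bounded.} Let $x\in K$. Take a coordinate ball $\{|z|<2\}$ centered at $x$, by translating one of finitely many fixed charts, and write $\theta_t=dd^c\psi$ there. Let $g(\lambda)$ be the mean of $\psi$ on the sphere $|z|=e^\lambda$. Then $g'\ge0$, and $g'(0)\le C_K$ by the divergence theorem and \eqref{local}. By restricting to complex lines through $0$, one sees that $g''(\lambda)$ is a fixed multiple of the mean of $|\sum z_i\partial_i|^2_{\theta_t}$ on that sphere. Hence the mean $\theta_t$-length of the radial segments $e^{-L}\le|z|\le1$ is at most
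$$C\int_{-L}^0\sqrt{g''}\,d\lambda\le C\sqrt{L\,g'(0)}\le C_K\sqrt L.$$
By \eqref{twosided}, the ball $|z|\le e^{-L}$ lies in the unit $\theta_t$-ball about $x$ if $L=C_K(1+\delta_t(x))$ with $C_K\ge1$ large. Apply the triangle inequality along the rays from $x$, and average over their endpoints in $\frac12\le|z|\le1$. By \eqref{meandist},
$$\delta_t(x)\le C_K+C_K\sqrt{1+\delta_t(x)}.$$
Therefore $\delta_t\le C_K$ on $K$.

{\em Step 3. The limit.} By \eqref{twosided}, $\theta_t$ is now equivalent to $\omega$ on each compact set, uniformly in $t$. The Evans--Krylov and Schauder estimates give a sequence $t\to0$ along which $\theta_t$ converges smoothly on compact sets to a K\"ahler metric $\theta=\omega_F+\eta$ on $M$, with $\Ric(\eta)=-\eta$.

Consider a half-open path in $M$ of finite $\theta$-length $l$. Each compact initial piece has $\theta_t$-length at most $l+1$ for small $t$ in the sequence. So $\delta_t$ is eventually bounded on it by a constant independent of the piece. By \eqref{twosided}, $\theta\ge c\omega$ along the whole path for some $c>0$. The path thus has finite $\omega$-length and stays in a compact set. Hence $\theta$ is complete, and so is $\eta$. \qed

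\medskip
Corollary \ref{top} is the case $r=n$.

\medskip
\noindent{\bf Proof of Theorem \ref{leaves}.} Let $\Gamma$ be the deck transformation group, $I(N)$ the group of holomorphic isometries of $\omega_N$, and $G$ the closure of the image of $\Gamma$ in $I(N)$. Then $G$ preserves $\eta$ and all $\eta_t$. We use Auslander's theorem \cite[Theorem 8.24]{Rag}: when a Lie group is divided by a closed connected solvable normal subgroup, the closure of the image of a discrete subgroup has solvable identity component. Apply it to $\Gamma\subset(\CC^k\rtimes U(k))\times I(N)$ and the subgroup $\CC^k$. Since $U(k)$ is compact, we find that the Lie algebra of $G$ is solvable.

Suppose that $G$ is not discrete. Let $\mathfrak a$ be the last non-zero term of the derived series of its Lie algebra. It is abelian and invariant under $\Ad G$. Regard a basis $X_1,\dots,X_m$ of $\mathfrak a$ as vector fields on $N$, and consider the holomorphic section $Z=X_1^{1,0}\wedge\dots\wedge X_m^{1,0}$ of $\Lambda^mTN$.

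We claim that $Z\not\equiv0$. Work with the metric $\eta$, at a point $p$ where $\mathfrak a(p)\subset T_pN$ has maximal dimension. Let $X\in\mathfrak a$ vanish at $p$. The skew-symmetric endomorphism $\nabla X(p)$ takes values in $\mathfrak a(p)$, because $\mathfrak a$ spans a subbundle near $p$. It kills $\mathfrak a(p)$, because $\nabla_YX=\nabla_XY$ for $Y\in\mathfrak a$. So $\nabla X(p)=0$, and $X=0$. Thus the $X_i(p)$ are independent over $\mathbb R$. Next, since $\Ric(\eta)=-\eta$, the function $\operatorname{div}JX$ is, up to a non-zero factor, a Hamiltonian for $X\in\mathfrak a$. It is invariant under each $Y\in\mathfrak a$, so $\eta(X,Y)=0$. Hence $\mathfrak a(p)$ is orthogonal to $J\mathfrak a(p)$, and $Z(p)\ne0$.

Fix $t$ and put $\phi=\log|Z|^2_{\eta_t}$. Where $Z\ne0$, the Bochner formula and $\Ric(\eta_t)=-\eta_t+t\omega_N$ give
\begin{equation}\label{bochner}
\Delta_{\eta_t}\phi\ge m-ts_t.
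\end{equation}
The function $\phi$ need not descend to $M$, so we correct it. For $p\in N$, the expression $|X(p)|^2+|\nabla X(p)|^2$, computed with $\omega_N$, is a positive definite quadratic form on $\mathfrak a$. Let $b(p)$ be the logarithm of its determinant in the basis $X_i$. A Killing field satisfies $|\nabla^2X|\le C|R|\,|X|$, so $db$ is bounded. Also $\phi\le b+C_t$, where $C_t$ denotes a constant that may depend on $t$. An element of $G$ changes $\phi$ and $b$ by the same additive constant, which comes from the determinant of its action on $\mathfrak a$. Therefore $\psi=\phi-b-C_t\le0$ and the forms $d\phi$ and $db$ descend to $M$.

Put $q=(1+\varepsilon\psi)_+$. Multiply \eqref{bochner} by $\chi_j^2q$, whose support is compact and avoids the zeros of $Z$, and integrate by parts with respect to $\theta_t$. Up to a fixed positive factor, $\int\chi_j^2q\,(m-ts_t)\,\theta_t^n$ is at most
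\begin{align*}
&\int_{\{q>0\}}\Big(-\varepsilon\chi_j^2|d\phi|^2+\chi_j\langle\varepsilon\chi_j\,db-2q\,d\chi_j,\,d\phi\rangle\Big)\theta_t^n\\
&\qquad\le\frac1{4\varepsilon}\int_M|\varepsilon\chi_j\,db-2q\,d\chi_j|^2\,\theta_t^n\le C_t\Big(\varepsilon+\frac1{\varepsilon j^2}\Big).
\end{align*}
Let $j\to\infty$ and then $\varepsilon\to0$. By \eqref{st} we obtain $m\int\theta_t^n\le Ct$. This is absurd for small $t$, since $\int\theta_t^n\to p_0>0$. So $G$ is discrete, and it acts properly discontinuously on $N$.

Let $\Gamma_0$ be the kernel of $\Gamma\to G$, and let $U\subset N$ be a ball disjoint from its translates by $G\setminus\{1\}$. Then $(\CC^k/\Gamma_0)\times U$ embeds isometrically in $M$. So the complete flat manifold $\CC^k/\Gamma_0$ has finite volume and is therefore compact. This shows that the leaves are compact.

The rest is as in the compact case \cite[Proposition 4.2]{QWWZ}. By Bieberbach's theorem, the translations in $\Gamma_0$ form a lattice $\Lambda$. The linear parts of the elements of $\Gamma$ preserve $\Lambda$, so they are trivial on a subgroup $\Gamma_1\supset\Lambda$ of finite index. The translation parts define a homomorphism $\Gamma_1\to T=\CC^k/\Lambda$. If $\Gamma$ is finitely generated, the image has a torsion-free subgroup of finite index. Let $\Gamma_2$ be its preimage. If $\gamma\in\Gamma_2$ fixes a point of $N$, then a power of $\gamma$ lies in $\Lambda$, so $\gamma$ maps to $0\in T$. After composition with an element of $\Lambda$ it has a fixed point in $\CC^k\times N$, and hence $\gamma\in\Lambda$. Thus $\Gamma_2/\Lambda$ acts freely on $N$, and
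$$\widehat M=(T\times N)/(\Gamma_2/\Lambda)\longrightarrow B_0=N/(\Gamma_2/\Lambda)$$
is the required bundle. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{qproj}.} The group $\pi_1(M)$ is finitely generated, so we have the principal $T$-bundle $\widehat M\to B_0$. By Riemann's existence theorem $\widehat M$ is quasi-projective. So $T$ is an abelian variety, and the orbit maps $o_x:T\to\widehat M$ are algebraic. The map $x\mapsto o_x$ is a holomorphic section of the evaluation $\mathrm{Hom}(T,\widehat M)\to\widehat M$ at $0$. The tangent bundle of $\widehat M$ is trivial along the orbits, so $\mathrm{Hom}(T,\widehat M)$ has an $n$-dimensional Zariski tangent space at each $o_x$. Hence the $o_x$ form a connected component, which the evaluation maps isomorphically onto $\widehat M$. Thus the action of $T$ is algebraic.

Let $\mathcal L$ be ample on $\widehat M$ and fix $x_0\in\widehat M$. The morphism $f:\widehat M\to\mathrm{Pic}^0(T)$ given by $f(x)=o_x^*\mathcal L\otimes o_{x_0}^*\mathcal L^{-1}$ satisfies $f(a\cdot x)=f(x)+\iota(a)$, where $\iota$ is the isogeny defined by $o_{x_0}^*\mathcal L$. So $f$ is a submersion. The action map $T\times f^{-1}(0)\to\widehat M$ is a base change of $\iota$, hence a finite unramified cover, and $f^{-1}(0)\to B_0$ is a principal $\ker\iota$-bundle. Let $B$ be a component of $f^{-1}(0)$. It has dimension $r$ and inherits the complete K\"ahler--Einstein metric $\eta$.

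Choose a smooth projective compactification $\overline B$ whose boundary $D$ has simple normal crossings. Near a point where $D=\{z_1\cdots z_l=0\}$, write $\eta^r=e^\psi|z_1\cdots z_l|^{-2}dV$, so that $dd^c\psi=\eta$. By the Ahlfors--Schwarz lemma for volume forms, $\eta^r$ is at most a multiple of the Poincar\'e volume form of the punctured polydisc. So $\psi$ is locally bounded above and extends as a plurisubharmonic function. Thus $K_{\overline B}+D$ has a singular metric whose curvature is a positive current equal to $\eta$ on $B$. By \cite[Theorem 1.2]{Bou}, a line bundle is big if it has such a current with $\int\eta^r>0$. So $B$ is of log general type. Finally, $\overline{\kod}$ is unchanged by finite unramified covers and additive in products \cite[Chapter 11]{Iit}, which gives $\overline{\kod}(M)=r$. \qed

\begin{remark}
The isomorphism with $T\times B$ cannot always be chosen to be an isometry onto a product metric, even if $M$ is projective. Let $T$ be an elliptic curve, $(\Sigma,\omega_\Sigma)$ a compact hyperbolic curve, and $\alpha$ a holomorphic $1$-form on $\Sigma$ whose periods generate an infinite subgroup of $T$. The metric $\sqrt{-1}(dz+\alpha)\wedge\overline{(dz+\alpha)}+\omega_\Sigma$ on $T\times\Sigma$ is locally a product and has $H\le0$, but the leaves orthogonal to the flat factor are not compact. So the isometry in \cite[Theorem 1.6]{HLWZ} should be understood locally over the base.
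\end{remark}

\noindent{\bf Proof of Theorem \ref{counter}.} We first treat $n=2$, with fresh notation. The surface will contain a $(-1)$-curve with one point removed, and this will be the obstruction.

For a $(1,0)$-form $\alpha$, write $|\alpha|^2=\sqrt{-1}\,\alpha\wedge\bar\alpha$. Let $\gamma(\lambda)$ be a germ of holomorphic curve, and let primes denote derivatives along $\gamma$ at $\lambda=0$. For a real $(1,1)$-form $\beta$ with $\gamma^*\beta=f|d\lambda|^2$, put $L(\beta)=f_{\lambda\bar\lambda}(0)$. This is linear in $\beta$, depends only on the $2$-jet of $\gamma$, and is homogeneous of degree four under rescaling of $\lambda$. We have $L(|dg|^2)=|g''|^2$ for holomorphic $g$, and for a K\"ahler metric
$$L(\beta)=|\nabla_{\gamma'}\gamma'|^2-R_{\gamma'\bar\gamma'\gamma'\bar\gamma'}.$$
So $\beta$ has $H<0$ if and only if $L(\beta)>0$ whenever $\gamma'\ne0$.

On the $\zeta$-plane, put $x=|\zeta|^2$ and
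$$c=\frac1{(2+x)^3},\qquad a=\frac1{(2+x)\log^2(2+x)},\qquad\ell=\frac{|\zeta''|^2}{2+x}+\frac{|\zeta'|^4}{(2+x)^2}.$$
The metric $\kappa=a|d\zeta|^2$ is complete and has finite area. We have
$$L(\kappa)=a|\zeta''+(\log a)_\zeta\zeta'^2|^2+a(\log a)_{\zeta\bar\zeta}|\zeta'|^4.$$
For large $x$, we have $|(\log a)_\zeta|^2\le C/x$ and $(\log a)_{\zeta\bar\zeta}\ge1/(x\log^2x)$, and so
\begin{equation}\label{cusp}
L(\kappa)\ge\ell/(C\log^4x).
\end{equation}

We shall twice use the following estimate. Let $(Z,h)$ be a compact K\"ahler manifold, $\xi$ a smooth real function on $Z$, and $J_h=|\nabla_{\gamma'}\gamma'|_h^2+|\gamma'|_h^4$. Along a curve in $Z\times\CC$ we have $|\partial_\lambda^i\partial_{\bar\lambda}^j\xi|\le CJ_h^{(i+j)/4}$ and $|\partial_\lambda^i\partial_{\bar\lambda}^jc|\le Cc\,\ell^{(i+j)/4}$ for $i,j\le2$. By the Leibniz rule and Young's inequality, for each $\delta>0$ there is a constant $C$ with
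\begin{equation}\label{leibniz}
\begin{aligned}
\pm\big(dd^c(c\xi)-c\,dd^c\xi\big)&\le\delta c\,h+C\kappa,\\
|L(dd^c(c\xi))-cL(dd^c\xi)|&\le c\,(\delta J_h+C\ell).
\end{aligned}
\end{equation}

{\em Step 1. The metric near infinity.} Let $T$ be an elliptic curve with a line bundle $\mathcal L$ of degree three, and let $y=(y_1,y_2)$ be flat coordinates on $Y=T\times T$. Take a general pencil $s_1=\zeta s_0$ in $|\mathcal L\boxtimes\mathcal L|$. Its total space $X\subset Y\times\PP^1$ is the blow-up of $Y$ at the base points. The divisors containing a fiber of $y_1$ have codimension two in the linear system, so the pencil avoids them, and $(y_1,\zeta):X\to T\times\PP^1$ is finite. Hence $X$ has a K\"ahler metric of the form $h_X=|dy_1|^2+\omega_{FS}+dd^c\xi_1$.

Let $X^\circ=X\cap(Y\times\CC)$. It contains a line $E\cong\CC$ over each base point. As $s_0,s_1$ give local coordinates at that point, $E$ has a neighborhood
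$$\Omega=\{(w,\zeta)\in\CC^2:\ |w|<1,\ |w\zeta|<1\},\qquad E=\{w=0\}.$$
On $X^\circ$ put $\alpha=dy_1+d(\zeta^2)$ and
$$\omega_1=K|\alpha|^2+\kappa+\varepsilon\,dd^c(c\xi_1),\qquad K\ge1,\quad0<\varepsilon\le1.$$
We have $|dy_1|^2\le2|\alpha|^2+8x|d\zeta|^2$ and $|y_1''|^2\le2L(|\alpha|^2)+16(2+x)^2\ell$. Also $|L(\omega_{FS})|\le C\ell$, $|y''|^2\le CJ_{h_X}$, and $L(h_X)\ge J_{h_X}-C(|y'|^4+\ell)$. So \eqref{leibniz} with $\delta=\frac12$ gives
\begin{align*}
dd^c(c\xi_1)&\ge\tfrac12c\,h_X-|\alpha|^2-C\kappa,\\
L(dd^c(c\xi_1))&\ge c\,\big(C^{-1}|y''|^2-C|y'|^4\big)-L(|\alpha|^2)-C\ell/(2+x).
\end{align*}
By \eqref{cusp} there is a radius $R_0$, independent of $K$ and $\varepsilon$, such that on $|\zeta|\ge R_0$ the form $\beta=\omega_1$ satisfies
\begin{equation}\label{almost}
L(\beta)\ge c\,\big(\varepsilon_1(|y''|^2+\ell)-C_1|y'|^4\big)
\end{equation}
for some constants $\varepsilon_1,C_1>0$.

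On $E$, the form $K|\alpha|^2+\kappa$ equals $(4Kx+a)|d\zeta|^2$, and
$$(4Kx+a)^2\big(\log(4Kx+a)\big)_{\zeta\bar\zeta}=4K(a-xa_x+x^2a_{xx})+a^2(\log a)_{\zeta\bar\zeta}.$$
Since $a$ is a positive, decreasing and convex function of $x$, we can fix $K$ so that this is positive for $|\zeta|\le R_0$. Then we fix $\varepsilon$ so small that $\omega_1\ge\frac12(\kappa+\varepsilon c\,h_X)$, and that each $\omega_1|_E$ has negative curvature for $|\zeta|\le R_0$.

{\em Step 2. The metric near the lines $E$.} In each $\Omega$ choose a compactly supported smooth function $\chi\ge0$ which equals $1$ on $E\cap\{|\zeta|\le R_0\}$. For $0<\mu\le1$, the functions $\phi_\mu=(\mu^2+|w|^2)^{1/2}-\mu$ are plurisubharmonic and uniformly bounded in $C^1$. So $dd^c(\chi\phi_\mu)\ge-C\omega_1$ uniformly in $\mu$. Add $\varepsilon'dd^c(\chi\phi_\mu)$ to $\omega_1$ for each $E$, and call the result $\omega_2$. We fix $\varepsilon'>0$ so that $\omega_2\ge\frac12\omega_1$ for all $\mu$.

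We claim that, for small $\mu$, $L(\omega_2)>0$ on every non-zero $2$-jet with $y'=0$. If $\gamma'=0$, this holds because $\omega_2$ is a metric. Otherwise $\gamma$ is tangent to some $E$. For a jet with $w=w'=0$ we have
$$L(\omega_2)=L(\omega_1)+\frac{\varepsilon'\chi}{2\mu}|w''|^2.$$
For $|\zeta|\ge R_0$ this is positive by \eqref{almost}. For $|\zeta|\le R_0$, the first term is positive when $w''=0$, because the jet then lies in $E$. The normalized jets form a compact set, so the sum is positive once $\mu$ is small. This proves the claim, and we fix such a $\mu$.

By homogeneity and compactness, the claim implies \eqref{almost} for $\beta=\omega_2$ over any compact subset of $X^\circ$, with suitable constants. Outside a compact set, $\omega_2=\omega_1$. So, after changing $\varepsilon_1$ and $C_1$, the form $\omega_2$ satisfies \eqref{almost} on all of $X^\circ$, and $\omega_2\ge\varepsilon_1(\kappa+c|dy|^2)$.

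{\em Step 3. Removing the term $-C_1|y'|^4$.} Let $\Sigma\to T$ be a double cover of genus two, and let $\pi:Z=\Sigma\times\Sigma\to Y$ be the product map. The class of $\pi^*|dy|^2$ contains a product $h=\pi^*|dy|^2+dd^c\xi_2$ of metrics of constant negative curvature. It has $H<0$, so $J_h\le CL(h)$. Given an integer $m\ge1$, choose $y_0\in Y$ such that $\pi$ is unramified over $my+y_0$ for each base point $y$. Let $M$ be a connected component of
$$\{(y,\zeta,z)\in X^\circ\times Z:\ \pi(z)=my+y_0\}.$$
This quasi-projective surface is smooth, since it is unramified over $X^\circ$ near the lines $E$ and unramified over $Z$ away from them. The map $(z,\zeta):M\to Z\times\CC$ is a proper immersion. On $M$ we put
$$\omega=\omega_2+m^{-3}dd^c(c\xi_2).$$
There we have $dd^c\xi_2=h-m^2|dy|^2$ and $m^4|y'|^4\le CL(h)$, and \eqref{leibniz} gives
\begin{align*}
dd^c(c\xi_2)&\ge\tfrac12c\,h-m^2c|dy|^2-C\kappa,\\
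L(dd^c(c\xi_2))&\ge c\,\big(\tfrac12L(h)-m^2|y''|^2-C\ell\big).
\end{align*}
These constants do not depend on $m$ or $y_0$. After multiplication by $m^{-3}$, the negative terms have coefficients $O(1/m)$, while $\frac14m^{-3}L(h)\ge m|y'|^4/(4C)$. So we can fix $m$ so large that
$$\omega\ge\tfrac12\varepsilon_1\kappa+\tfrac12m^{-3}c\,h,\qquad L(\omega)\ge c\,\big(\tfrac12\varepsilon_1\ell+\tfrac14m^{-3}L(h)\big).$$
Thus $\omega$ is a K\"ahler metric with $H<0$. It is complete, because $\kappa$ is complete and $\zeta$ is proper.

By \eqref{leibniz} again, $\omega\le C(|\alpha|^2+\kappa+c\,h)$. We have $|\alpha|^2\wedge|\alpha|^2=0$, $|\alpha|^2\wedge\kappa=|dy_1|^2\wedge\kappa$, and $c|\alpha|^2\le C(h+\kappa)$. Hence $\omega^2\le C(h^2+h\wedge\kappa)$. The first term has finite integral since $M\to Z$ has finite degree. So does the second, since the fibers of $\zeta$ have constant $h$-area and $\kappa$ has finite area. Therefore $\omega$ has finite volume.

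{\em Step 4. There is no K\"ahler--Einstein metric.} After shrinking $\Omega$ and rescaling $w$, we may assume that $M\to X^\circ$ is unramified over $\Omega$. As $\Omega$ is contractible, the universal cover of $M$ contains a copy of it. Suppose that $\eta$ is a K\"ahler metric on $\Omega$ with $\Ric(\eta)=-\eta$. The functions $w$ and $w\zeta$ identify $\Omega\setminus E$ with the product of a punctured disc and a disc, and $dw\wedge d(w\zeta)=w\,dw\wedge d\zeta$. So the Ahlfors--Schwarz lemma for volume forms gives
$$\eta^2\le\frac{C\,|dw|^2\wedge|d\zeta|^2}{(\log|w|)^2\,(1-|w\zeta|^2)^2}.$$
Letting $w\to0$, we find that $\eta^2$ vanishes along $E$, a contradiction.

For $n>2$, take the product of $M$ with $n-2$ compact hyperbolic curves. It still has $H<0$, and the same argument applies to the product of $\Omega$ with a polydisc. \qed

\end{document}
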